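\documentclass[10pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\arabic*)}

\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\Gl}{\mathcal G}
\newcommand{\p}{\mathfrak p}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rC}{\widetilde C}
\newcommand{\tnu}{\widetilde\nu}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Ch}{Ch}
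\DeclareMathOperator{\Exit}{Exit}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\llim}{laxlim}

\title{A short proof of foliated Verdier duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foliated Verdier duality, due to Dyckerhoff, Heine, Schneider and Tolmachov,
presents the cellular sheaves on a foliated space as a lax limit of categories
of sheaves on the leaves. Given a transverse foliation, the gluing diagram
commutes coherently and the duality is perverse $t$-exact. We give a short
proof of this theorem, including the lax descent statement on which it rests.
The main observation is that the failure of two gluing functors to compose is
itself a gluing functor, namely the one obtained by deleting the middle
stratum. Coherence thus comes down to the contractibility of a punctured
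sphere. The argument also allows spherical intervals in place of the cubical
ones of the original statement.
\end{abstract}

\tableofcontents

\section{Introduction}

Perverse sheaves are defined in \cite{BBD} by gluing $t$-structures on derived
categories. On several spaces of interest, Kapranov and Schechtman have
described them by diagrams of vector spaces which are covariant in half of the
directions and contravariant in the other half (cf.\ \cite{KS19,KS20}).
Dyckerhoff, Heine, Schneider and Tolmachov \cite{DHST} recently traced these
descriptions back to one theorem, \emph{foliated Verdier duality} together with
its $t$-exactness. It is stated in \cite[Proposition 4.18]{DHST}, and its
constituents are Theorems 3.10 and 3.23 and Corollaries 4.16 and 4.17 of that
paper.

Our purpose is to give a simpler proof of this theorem, which appears below as
Theorem \ref{thm:main}. No result of \cite{DHST} is used. Their separate
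application of lax descent to Beilinson gluing is not discussed here.

The theorem has two kinds of predecessors. The reconstruction of a stratified
$\infty$-category from its strata was established in various settings by
Antol\'in-Camarena--Barthel \cite{ACB}, Glasman \cite{Gla},
Ayala--Mazel-Gee--Rozenblyum \cite{AMR}, Shah \cite{Sha} and Haeussler Albi
\cite{Hae}. When the leaves are points, one is in the setting of the duality
between cellular sheaves and cosheaves of Curry \cite{Cur}, where the role of
spherical intervals was made clear by Aoki \cite{Aok}.

\subsection{Basic notation}

All posets are finite, as for the stratifications in \cite[\S 3]{DHST}, and $\D$
is a stable $\infty$-category. Gradings are cohomological. Upward closed subsets
of a poset are called \emph{open} and downward closed subsets \emph{closed}. We
write $(l,n)=\{m\mid l<m<n\}$.

Let $A$ be a convex subset of a poset $Q$, for instance a fiber of a map of
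posets. We denote by $i_A^*:\Fun(Q,\D)\to\Fun(A,\D)$ the restriction, by
$i_{A*}$ the right Kan extension, and by $i_{A!}$ the extension by zero. The
last functor identifies $\Fun(A,\D)$ with the full subcategory of diagrams
vanishing outside $A$. We recall three standard facts.

\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} The functor $i_{A!}$ has a right adjoint $i_A^!$, given for
$q\in A$ by
\[
(i_A^!F)(q)\simeq\fib\Big(F(q)\to\lim_{r\ge q,\ r\notin A}F(r)\Big).
\]
Indeed, one restricts to the open set generated by $A$, in which $A$ is closed
with open complement $j$, and takes the fiber of $F\to j_*j^*F$. Like their
left adjoints, the functors $i^!$ are compatible with composition of inclusions.

\item\label{N2} Let $Q\to B$ be a map of posets with fibers $i_b:Q_b\subset Q$.
Every $F\in\Fun(Q,\D)$ is an iterated extension of the diagrams
$i_{b!}i_b^*F$, and also of the diagrams $i_{b*}i_b^!F$. To see this, take $b$
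minimal, let $j$ be the complement of $i=i_b$, and induct using the triangles
$j_!j^*F\to F\to i_!i^*F$ and $i_*i^!F\to F\to j_*j^*F$.

\item\label{N3} For a poset $K$ and $d\in\D$, the object of reduced cochains
\[
\rC(K;d):=\cof\big(d\to\lim\nolimits_K d\big)
\]
depends only on the homotopy type of $|K|$. It is zero if $|K|$ is contractible
and is $d[-k]$ if $|K|\simeq S^k$. This includes the case $S^{-1}=\emptyset$.
\end{enumerate}

\subsection{Outline of the approach}

Let $Q$ be the poset of cells of a space and $Q\to L$ the map to the poset of
cells of the leaf space. Write $\nu_l=i_l^!$ for the functor of sections with
support on the fiber $Q_l$. The theorem has three components.

\begin{enumerate}[label=(\Alph*)]
\item \emph{Lax descent.} The functors $\nu_l$ induce an equivalence
$\Fun(Q,\D)\simeq\llim_{l\in L}\Fun(Q_l,\D)$. We prove this for any stratified
stable $\infty$-category. Once $\nu_l$ is applied, a descent datum becomes a
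left Kan extension from a poset with a final object, so its colimit can be read
off. Testing against jointly conservative functors in this way is the familiar
method for fracture squares and cubes (cf.\ \cite[\S 2]{Sha}, \cite{ACB}). We
need neither the induction over recollements nor the marked anodyne maps of
\cite[\S 3.2, Appendices B and C]{DHST}.

\item \emph{Coherence.} Given a transverse foliation, the gluing functors are
direct sums up to shift, and they compose coherently. The gluing functor from
$n$ to $l$ is computed by the cochains of the interval $(l,n)$. We show that the
defect of composing through $m$ is computed by the \emph{same} formula for
$(l,n)\setminus\{m\}$. This step is the main new point. It replaces the
analysis of stacked biCartesian cubes in \cite[\S 3.5]{DHST}.

\item \emph{$t$-exactness.} Up to shift, the $\nu_l$ are exact for the perverse
$t$-structure on the source and the standard one on the target. Each half
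follows from one of the two filtrations in \ref{N2}. Right exactness becomes an
immediate consequence of (B), so the estimate for limits in
\cite[Proposition 4.13]{DHST} is not needed. For left exactness we keep the
local computation of \cite[Proposition 4.12]{DHST}.
\end{enumerate}

\subsection{An example: chain versus square}

Let $Q=L$ have a least element $l$ and a greatest element $n$, let $m$ be
covered by $n$, and let $F$ be the diagram with value $d$ at $n$ and zero
elsewhere. The cofiber $G$ of $\nu_mF\to F$ is the identity arrow of $d$, placed
on $m<n$. The gluing functors compose at $F$ precisely if $\nu_lG\simeq0$. For
the chain $l<m<n$ we find $\nu_lG\simeq d[-1]$, so they do not. For the square
with middle elements $m,m'$, the object $\nu_lG$ is the total fiber of a square
with parallel edges $0\to0$ and $d\to d$, so they do. Correspondingly,
$(l,n)\setminus\{m\}$ is empty in the first case and a point in the second.

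\section{Lax descent for stratifications}

\subsection{Stratified stable \texorpdfstring{$\infty$}{infinity}-categories}

\begin{defi}\label{def:strat}
Let $\X$ be a stable $\infty$-category and $L$ a poset. An
\emph{$L$-stratification} of $\X$ is a family of full stable subcategories
$\X_l$, $l\in L$, such that
\begin{enumerate}
\item each inclusion $\X_l\subset\X$ has a right adjoint $\nu_l$,
\item $\nu_l$ vanishes on $\X_m$ unless $l\le m$,
\item the $\X_l$ generate $\X$ as a stable subcategory.
\end{enumerate}
\end{defi}

Every right-admissible stratification in the sense of \cite{DHST} has these
properties. The $\nu_l$ are exact. They are jointly conservative: if all
$\nu_lx$ vanish, then $\Map(y,x)$ is contractible for all $y$ by (3), so
$x\simeq0$. We call $y\to x$ an \emph{$l$-coreflection} if $y\in\X_l$ and
$\nu_l$ inverts this morphism. Equivalently, it is a counit $\nu_lx\to x$.

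We use the definitions of \cite[Definition 3.9, Appendix B]{DHST}, which unwind
as follows. The \emph{gluing diagram} is the locally Cartesian fibration
\[
\Gl=\{(x,l)\in\X\times L\mid x\in\X_l\}\longrightarrow L .
\]
Its locally Cartesian edges over $l\le n$ are the $l$-coreflections, so its
transition functors are the \emph{gluing functors} $\gamma_{l,n}=\nu_l|\X_n$.
Let $\Ch(L)$ be the poset of chains in $L$, ordered by \emph{reverse} inclusion,
and $\sd(L)$ the subposet of nonempty chains. Thus $\Ch(L)=\sd(L)^{\rhd}$ with
tip $\emptyset$. A diagram $x$ in $\X$, indexed by $\sd(L)$ or by $\Ch(L)$, is
called a \emph{section} if, for each nonempty chain $\sigma$ with minimum $l$,
\begin{itemize}
\item $x_\sigma\in\X_l$, and
\item $x_\sigma\to x_{\sigma\setminus\{l\}}$ is an $l$-coreflection whenever the
target is defined.
\end{itemize}
Sections on $\sd(L)$ span a full subcategory
$\Gamma^*\subset\Fun(\sd(L),\X)$, which is the \emph{lax limit}
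$\llim_{l\in L}\X_l$ of the gluing diagram. Sections on $\Ch(L)$ span a full
subcategory $\Gamma\subset\Fun(\Ch(L),\X)$.

\begin{thm}\label{thm:descent}
The objects of $\Gamma$ are exactly the colimit cones of the objects of
$\Gamma^*$. Both restriction functors
\[
\X\longleftarrow\Gamma\longrightarrow\Gamma^*
\]
are trivial Kan fibrations. Hence $\X\simeq\llim_{l\in L}\X_l$, with projections
$\nu_l$.
\end{thm}

\begin{proof}
Let $x\in\Gamma^*$ and $l\in L$, and let $S\subset\sd(L)$ consist of the chains
with minimum $l$. We claim that $\nu_lx$ is left Kan extended from $S$. Let
$\sigma\in\sd(L)$. If $l\not\le\min\sigma$, then no element of $S$ maps to
$\sigma$, and $\nu_lx_\sigma\simeq0$. If $l\le\min\sigma$, then
$\sigma\cup\{l\}$ is final among the elements of $S$ mapping to $\sigma$, and
$\nu_l$ inverts $x_{\sigma\cup\{l\}}\to x_\sigma$. This proves the claim. Since
$\{l\}$ is final in $S$ and $\nu_l$ is exact,
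\[
\nu_l(\colim x)\simeq\colim\nolimits_S\nu_lx\simeq x_{\{l\}} .
\]
In other words, $x_{\{l\}}\to\colim x$ is an $l$-coreflection. A cone on $x$
with tip $z$ therefore lies in $\Gamma$ if and only if every $\nu_l$ inverts
$\colim x\to z$, that is, if and only if it is a colimit cone. By existence and
uniqueness of colimits \cite[4.3.2.15]{HTT}, the functor $\Gamma\to\Gamma^*$ is
a trivial Kan fibration.

For $U\subset L$, let $\Gamma_U$ be the $\infty$-category of sections on
$\Ch(U)$, so that $\Gamma_L=\Gamma$ and $\Gamma_\emptyset=\X$. It remains to
show that $\Gamma_U\to\Gamma_{U\setminus\{l\}}$ is a trivial Kan fibration when
$l$ is minimal in $U$. Put $K=\Ch(U_{>l})$. The poset $\Ch(U)$ is the union of
the open subsets $\Ch(U\setminus\{l\})$ and $\Ch(U_{\ge l})\cong[1]\times K$,
which meet in $\{1\}\times K$. Its nerve is thus the pushout of their nerves.
Consequently $\Gamma_U\to\Gamma_{U\setminus\{l\}}$ is a pullback of the functor
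\[
\{\text{pointwise $l$-coreflections } y\to z \text{ in }\Fun(K,\X)\}
\longrightarrow\Fun(K,\X),\qquad (y\to z)\mapsto z .
\]
The objects on the left are the counits for the coreflective subcategory
$\Fun(K,\X_l)\subset\Fun(K,\X)$. Counits exist and are unique up to contractible
choice, so this functor is a trivial Kan fibration.
\end{proof}

\subsection{Application: Foliated Verdier duality}

Let $\lambda:Q\to L$ and $\delta:L\to\NN$ be maps of posets. Put
$\X=\Fun(Q,\D)$, and let $\X_l\simeq\Fun(Q_l,\D)$ consist of the diagrams
vanishing outside $Q_l=\lambda^{-1}(l)$. This is an $L$-stratification with
$\nu_l=i_l^!$: conditions (1) and (2) of Definition \ref{def:strat} follow from
\ref{N1}, and (3) from \ref{N2}.

Transporting the gluing diagram along the autoequivalences $[-\delta(l)]$ of its
fibers gives the \emph{normalized} gluing diagram. Its projection and gluing
functors are
\[
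\tnu_l=\nu_l[-\delta(l)],\qquad
\widetilde\gamma_{l,n}=\gamma_{l,n}[\delta(n)-\delta(l)] .
\]
Theorem \ref{thm:descent} now yields the \emph{foliated Verdier duality}
equivalence
\begin{equation}\label{eq:duality}
\{\tnu_l\}:\Fun(Q,\D)\overset{\simeq}{\longrightarrow}
\llim_{l\in L}\Fun(Q_l,\D).
\end{equation}

\subsection{Transverse foliations}

A transverse foliation is recorded by a second map of posets $\tau:Q\to T$,
subject to two conditions.

\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} The map $\pi=(\lambda,\tau):Q\to L\times T$ is a Cartesian
fibration with discrete fibers. Equivalently, for each $r\in Q$ it restricts to
an isomorphism of posets $Q_{\le r}\cong(L\times T)_{\le\pi(r)}$.
\item\label{U2} For $l<n$ in $L$, the space $|(l,n)|$ is homeomorphic to
$S^{\delta(n)-\delta(l)-2}$.
\end{enumerate}

In \cite{DHST} the closed interval $[l,n]$ is required to be a cube of dimension
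$k=\delta(n)-\delta(l)$. This implies \ref{U2}, since $|(l,n)|$ is then the
barycentric subdivision of $\partial\Delta^{k-1}$.

For $q\in Q$ and $n\in L$ we put
\[
R_q=\{r>q\mid\tau(r)=\tau(q)\},\qquad
Q(q,n)=\{r\ge q\mid\pi(r)=(n,\tau(q))\}.
\]
We begin with the reduction to a transverse slice, which is carried out as in
\cite{DHST}.

\begin{lem}\label{lem:slice}
Assume \ref{U1}. Let $A\subset Q$ be convex, $i:A\cap Q_l\subset A$ the
inclusion, $F\in\Fun(A,\D)$ and $q\in A\cap Q_l$. Then
\[
(i^!F)(q)\simeq\fib\big(F(q)\to\lim\nolimits_{R_q\cap A}F\big).
\]
In particular, for $A=Q$, the object $\nu_l(F)(q)$ is the total fiber of $F$ on
$\{q\}\cup R_q$.
\end{lem}

\begin{proof}
The limit in \ref{N1} is indexed by $\{r\in A\mid r\ge q,\ \lambda(r)\ne l\}$,
which contains $R_q\cap A$ since $\pi$ has discrete fibers. For $r$ in this
poset, let $r'\le r$ be the element over $(\lambda(r),\tau(q))$. By \ref{U1} we
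have $q<r'\le r$, so $r'\in A$, and $r'$ is the greatest element of $R_q\cap A$
below $r$. Hence $R_q\cap A$ is coinitial \cite[4.1.3.1]{HTT}.
\end{proof}

The next formula is a version of the classical computation of extensions between
simple modules over an incidence algebra (cf.\ \cite{Cib}). It is important that
it makes no assumption on $L$.

\begin{lem}\label{lem:interval}
Assume \ref{U1}. For $l<n$, $F\in\X_n$ and $q\in Q_l$, we have
\[
\nu_l(F)(q)\simeq\bigoplus_{r\in Q(q,n)}\rC\big((l,n);F(r)\big)[-2].
\]
\end{lem}

\begin{proof}
As $F(q)\simeq0$, Lemma \ref{lem:slice} gives
$\nu_l(F)(q)\simeq(\lim_{R_q}F)[-1]$. The diagram $F|R_q$ vanishes outside the
antichain $Q(q,n)$, so it is the direct sum of the skyscrapers with value
$d=F(r)$ at $r\in Q(q,n)$. Such a skyscraper is the fiber of
$d_{\le r}\to d_{<r}$, where these are the right Kan extensions of the constant
diagram $d$ from the closed subsets $(q,r]$ and $(q,r)$ of $R_q$. Its limit is
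therefore
\[
\fib\big(d\to\lim\nolimits_{(q,r)}d\big)\simeq\rC\big((q,r);d\big)[-1].
\]
Finally, $(q,r)\cong(l,n)$ by \ref{U1}.
\end{proof}

\begin{lem}[Deletion]\label{lem:deletion}
Assume \ref{U1}. For $l<m<n$, $F\in\X_n$ and $q\in Q_l$, we have
\[
\cof\big(\nu_l\nu_mF\to\nu_lF\big)(q)\simeq
\bigoplus_{r\in Q(q,n)}\rC\big((l,n)\setminus\{m\};F(r)\big)[-2].
\]
\end{lem}

\begin{proof}
The left side is $\nu_l(G)(q)$ for $G=\cof(\nu_mF\to F)$. Put
$Q'=Q\setminus Q_m$. Then $G|Q'\simeq F|Q'$. Moreover $\nu_mG\simeq0$, which by
\ref{N1} says that $G$ is right Kan extended from $Q'$. Hence
$\lim_UG\simeq\lim_{U\cap Q'}F$ for every open $U\subset Q$. Taking
$U=\{r\ge q\mid r\notin Q_l\}$ and using \ref{N1} again, we get
\[
\nu_l(G)(q)\simeq\nu'_l(F|Q')(q),
\]
where $\nu'_l$ is the projection functor for $Q'\to L\setminus\{m\}$. The map
$Q'\to(L\setminus\{m\})\times T$ still satisfies \ref{U1}, so Lemma
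\ref{lem:interval} applies to it and gives the formula.
\end{proof}

\begin{thm}\label{thm:coherence}
Assume \ref{U1} and \ref{U2}.
\begin{enumerate}
\item The fibration $\Gl\to L$ is Cartesian. Thus the normalized gluing diagram
is a coherently commutative diagram $L^{\op}\to\mathrm{Cat}_\infty$.
\item For all $l,n\in L$, $F\in\X_n$ and $q\in Q_l$, we have
\begin{equation}\label{eq:sum}
\tnu_l(F)(q)\simeq\bigoplus_{r\in Q(q,n)}F(r)[-\delta(n)].
\end{equation}
In particular, $\widetilde\gamma_{l,n}(F)(q)\simeq\bigoplus_{r\in Q(q,n)}F(r)$
for $l\le n$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) A locally Cartesian fibration is Cartesian if its locally Cartesian edges
are closed under composition \cite[2.4.2.8]{HTT}. Here this means that
$\nu_l\nu_mF\to\nu_lF$ is an equivalence for $l<m<n$ and $F\in\X_n$. By
\ref{U2}, the complement of the vertex $m$ in $|(l,n)|$ is a punctured sphere,
hence contractible. It deformation retracts onto $|(l,n)\setminus\{m\}|$ by
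radial projection in the star of $m$. So the cofiber in Lemma \ref{lem:deletion}
vanishes by \ref{N3}.

(2) For $l<n$, insert \ref{U2} and \ref{N3} into Lemma \ref{lem:interval}. For
$l=n$ we have $Q(q,n)=\{q\}$ and $\nu_lF\simeq F$. For $l\not\le n$ both sides
vanish.
\end{proof}

\section{Foliations and \texorpdfstring{$t$}{t}-exactness}

\subsection{Cellular}

Let $\D$ carry a $t$-structure with heart $\A$, and give each $\Fun(Q_l,\D)$ the
pointwise $t$-structure. We fix a map of posets $s:Q\to P$, with fibers
$i_p:Q_p\subset Q$, and a perversity $\p:P\to\ZZ$. The remaining two conditions
of \cite{DHST} are the following.

\begin{enumerate}[label=(U\arabic*),start=3]
\item\label{U3} For $q\in Q_l\cap Q_p$, we have $\p(p)+\delta(l)\le0$.
\item\label{U4} For $q\in Q_l\cap Q_p$, the space $|R_q\cap Q_p|$ is homotopy
equivalent to a sphere $S^k$ with $k+1+\p(p)+\delta(l)\ge0$.
\end{enumerate}

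A diagram is \emph{locally constant} if it inverts all arrows. We denote by
$\Fun^P(Q,\D)$ the full subcategory of those $F$ for which all $i_p^*F$ are
locally constant. We write $F\in{}^\p D^{\le0}$ if each $i_p^*F$ has values in
$\D^{\le\p(p)}$, and $F\in{}^\p D^{\ge0}$ if each $i_p^!F$ has values in
$\D^{\ge\p(p)}$.

\begin{prop}[Right exactness]\label{prop:right}
Assume \ref{U1}, \ref{U2} and \ref{U3}. If $F\in{}^\p D^{\le0}$, then $\tnu_lF$
has values in $\D^{\le0}$.
\end{prop}

\begin{proof}
By \ref{N2}, $F$ is an iterated extension of the diagrams $i_{n!}i_n^*F$,
$n\in L$. By \eqref{eq:sum}, the values of $\tnu_lF$ are therefore iterated
extensions of objects $F(r)[-\delta(\lambda(r))]$. These lie in $\D^{\le0}$ by
\ref{U3}.
\end{proof}

\begin{prop}[Left exactness]\label{prop:left}
Assume \ref{U1} and \ref{U4}. If $F\in{}^\p D^{\ge0}$ and all $i_p^!F$ are
locally constant, then $\tnu_lF$ has values in $\D^{\ge0}$.
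\end{prop}

\begin{proof}
By \ref{N2} for $Q_l\to P$, the diagram $\tnu_lF$ is an iterated extension of
right Kan extensions of the diagrams $i^!_{Q_l\cap Q_p}F[-\delta(l)]$. Since
$\D^{\ge0}$ is closed under extensions and finite limits, it suffices to treat
the latter. Put $E=i_p^!F$ and let $q\in Q_l\cap Q_p$. On
$\{r\in Q_p\mid r\ge q\}$ the diagram $E$ is constant with value $E(q)$. Lemma
\ref{lem:slice} for $A=Q_p$ therefore gives
\[
(i^!_{Q_l\cap Q_p}F)(q)[-\delta(l)]\simeq
\rC\big(R_q\cap Q_p;E(q)\big)[-1-\delta(l)]\simeq E(q)[-k-1-\delta(l)].
\]
As $E(q)\in\D^{\ge\p(p)}$, this lies in $\D^{\ge0}$ by \ref{U4}.
\end{proof}

As always, the construction of the perverse $t$-structure relies on the
following property of the stratification.

\begin{enumerate}[label=(C)]
\item\label{C} For $F\in\Fun^P(Q,\D)$, all $i_p^!F$ are locally constant.
\end{enumerate}

Assume \ref{C}, and let $i$ be the inclusion of a minimal stratum, with
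complement $j$. The functors $i^*,i_*,i^!,j_!,j^*$ preserve the categories
$\Fun^P$, and so does $j_*\simeq\cof(i_*i^!j_!\to j_!)$. They thus form a
recollement of $\Fun^P(Q,\D)$, whose open part again satisfies \ref{C}. By
induction and the gluing of $t$-structures \cite[1.4.10]{BBD}, the conditions
${}^\p D^{\le0}$ and ${}^\p D^{\ge0}$ define a $t$-structure on $\Fun^P(Q,\D)$.

\begin{rem}
Condition \ref{C} holds automatically in the setting of
\cite[Proposition 4.18]{DHST}, as we check in Proposition \ref{prop:sheaves}. In
the purely combinatorial \S 4.2 of that paper it is not listed, but some such
condition is needed. For example, let $Q=L$ be the poset of cells into which the
coordinate planes cut the union of the $z$-axis and the $xy$-plane in $\RR^3$.
Let $T$ be a point and $\delta=\dim$. Take as strata the axis and the punctured
plane, with $\p=-\dim$. Then \ref{U1}--\ref{U4} hold. Let $F$ be $\ZZ[2]$ on the
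punctured plane and zero on the axis. Its $!$-restriction to the axis is
$\ZZ[1]\oplus\ZZ$ at the origin $o$ and zero elsewhere. So $F$ satisfies both
perversity conditions, while $\tnu_oF\simeq\ZZ[1]\oplus\ZZ$ is not in
$\D^{\ge0}$.
\end{rem}

\subsection{Geometric}\label{sub:geometric}

For completeness we prove the standard dictionary between diagrams and sheaves.
Let $\D$ be presentable, and let $X$ be a manifold with a conical
$P$-stratification by submanifolds. Suppose that it is refined, via $s:Q\to P$,
by a regular cell decomposition $f:X\to Q$. This means that the closure of each
cell $X_q$ is $X_{\le q}$, and that it embeds in a closed Euclidean ball with
$X_q$ mapping onto the interior. We write $\Sh_Q(X;\D)$ and $\Sh_P(X;\D)$ for
the sheaves that are locally constant on the cells and on the strata,
respectively.

Besides the usual functors between sheaves \cite{Vol}, we use two known facts.
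For the second, recall that sheaves on a manifold are hypersheaves
\cite[7.2.1.12, 7.2.3.6]{HTT}.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} On a nonempty convex subset of Euclidean space, the constant
sheaf functor is fully faithful. On an open ball, every locally constant sheaf
is constant \cite[\S A.2]{HA}.
\item\label{S2} On a conically stratified space with locally contractible
strata, a hypersheaf is constructible if and only if it inverts every inclusion
of open sets that induces an equivalence of exit path $\infty$-categories
\cite[Theorem 3(2)]{PT}.
\end{enumerate}

Sheaves on the finite space $Q$ are diagrams $Q\to\D$, so there is a pullback
functor $f^*:\Fun(Q,\D)\to\Sh(X;\D)$. It commutes with restriction and with
extension by zero. In particular, $f^*F$ is constant on $X_q$ with value $F(q)$.

\begin{prop}\label{prop:sheaves}
\begin{enumerate}
\item The functor $f^*$ induces an equivalence $\Fun(Q,\D)\simeq\Sh_Q(X;\D)$.
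\item It restricts to an equivalence $\Fun^P(Q,\D)\simeq\Sh_P(X;\D)$.
\item Condition \ref{C} holds, and the equivalence in (2) commutes with the
functors $i_p^!$. It therefore identifies the perverse $t$-structures.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $c:X_q\subset X$ and $d\in\D$. The sheaf $f^*i_{q*}d$ is the constant
sheaf on $X_{\le q}$, extended by zero. It agrees with $c_*d$ by \ref{S1},
because a convex open set that meets $X_{\le q}$ meets both $X_{\le q}$ and
$X_q$ in nonempty convex sets. Using \ref{S1} once more,
\[
\Map(f^*F,f^*i_{q*}d)\simeq\Map(c^*f^*F,d)\simeq\Map_\D(F(q),d)
\simeq\Map(F,i_{q*}d).
\]
The $i_{q*}d$ generate $\Fun(Q,\D)$ under extensions by \ref{N2}, so $f^*$ is
fully faithful. Every object of $\Sh_Q(X;\D)$ is an iterated extension of
sheaves $c_!d\simeq f^*i_{q!}d$, so it lies in the image.

(2) For $q\in Q_p$, put $V=f^{-1}\{r\in Q_p\mid r\ge q\}$. These sets form an
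open cover of $X_p$. Each is connected, since all of its cells have $X_q$ in
their closure. There is a canonical map from the constant sheaf $F(q)$ to
$f^*F|V$, given on $X_r$ by $F(q)\to F(r)$. If $i_p^*F$ is locally constant,
this map is an equivalence. Conversely, if $f^*F|V$ is locally constant, then by
\ref{S1} the locus where the map is an equivalence is open and closed. It
contains $X_q$, so it is all of $V$, and $F$ inverts $q\le r$.

(3) Let $F\in\Fun^P(Q,\D)$ and $\mathcal F=f^*F$. Consider a conical chart
$Z\times C(Y)$ with $Z$ open in $X_p$. For $V\subset Z$ open, we have
\[
(i_p^!\mathcal F)(V)\simeq\fib\big(\mathcal F(V\times C(Y))\to
\mathcal F(V\times Y\times\RR_{>0})\big).
\]
Since $\Exit(V\times W)\cong\Sing(V)\times\Exit(W)$ for any stratified space
$W$, both terms invert inclusions $V'\subset V$ that are weak homotopy
equivalences, by \ref{S2}. By \ref{S2} for the trivially stratified space $Z$,
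the sheaf $i_p^!\mathcal F$ is locally constant. Thus
$i_{p!}i_p^!\mathcal F\simeq f^*G$ for some $G\in\Fun^P(Q,\D)$ vanishing outside
$Q_p$. For every diagram $H$ vanishing outside $Q_p$, (1) gives
\[
\Map(H,G)\simeq\Map(f^*H,i_{p!}i_p^!\mathcal F)\simeq\Map(f^*H,\mathcal F)
\simeq\Map(H,F).
\]
Hence $G\simeq i_{p!}i_p^!F$, which proves both claims.
\end{proof}

\subsection{Summary}

\begin{thm}\label{thm:main}
Let $\pi:Q\to L\times T$, $s:Q\to P$, $\delta:L\to\NN$ and $\p:P\to\ZZ$ satisfy
\ref{U1}--\ref{U4}. Let $\D$ be a stable $\infty$-category with a $t$-structure
whose heart is $\A$.
\begin{enumerate}
\item The normalized projection functors induce an equivalence
\[
\Fun(Q,\D)\simeq\llim_{l\in L}\Fun(Q_l,\D).
\]
\item The normalized gluing diagram commutes coherently. Its functors are given
by the direct sums of Theorem \ref{thm:coherence} and are $t$-exact. It thus
restricts to an $L^{\op}$-diagram of abelian categories $\Fun(Q_l,\A)$.
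\item If $Q\to P$ comes from a conically stratified manifold $X$ as in
\S\ref{sub:geometric} and $\D$ is presentable, then
\[
\Sh_Q(X;\D)\simeq\Fun(Q,\D),\qquad\Sh_P(X;\D)\simeq\Fun^P(Q,\D).
\]
\item In the situation of (3), and more generally whenever \ref{C} holds, the
functors
\[
\tnu_l:\Fun^P(Q,\D)\longrightarrow\Fun(Q_l,\D)
\]
are exact for the perverse and the pointwise $t$-structures. An object
$F\in\Fun^P(Q,\D)$ is perverse if and only if all $\tnu_lF$ have values in $\A$.
In particular, the perverse objects form a full subcategory of
$\llim_{l\in L}\Fun(Q_l,\A)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is \eqref{eq:duality}. Part (2) is Theorem \ref{thm:coherence}, as
finite direct sums are $t$-exact. Part (3) is Proposition \ref{prop:sheaves},
which also supplies \ref{C}. The exactness in (4) follows from Propositions
\ref{prop:right} and \ref{prop:left}, so the $\tnu_l$ send perverse objects to
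diagrams in $\A$. Conversely, if all $\tnu_lF$ have values in $\A$, then by
exactness every $\tnu_l$ annihilates the perverse truncations of $F$ in degrees
$<0$ and $>0$. These vanish because the $\tnu_l$ are jointly conservative. The
last assertion now follows from (1) and (2).
\end{proof}

\section{Real hyperplane arrangements}

The weaker form of \ref{U2} is of use in one of the motivating examples. Let $L$
be the poset of faces of an arrangement of linear hyperplanes in $\RR^N$, and
$P$ the poset of intersections of hyperplanes, both ordered by inclusion of
closures. As in \cite{KS19} and \cite[\S 5.2]{DHST}, decompose $\mathbb C^N$
into the cells $A+iB$ with $A,B\in L$. Thus $T=L$, $Q=L\times L$, $\pi$ is the
identity, and $s(A,B)$ is the smallest element of $P$ containing $A$ and $B$.
Put $\delta=\dim$ and $\p=-\dim$.

The intervals of $L$ need not be cubes: four generic planes through the origin
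of $\RR^3$ have chambers that are cones over quadrilaterals. Nevertheless, our
conditions hold for every arrangement.

\begin{prop}
These data satisfy \ref{U1}--\ref{U4}.
\end{prop}

\begin{proof}
Condition \ref{U1} is trivial, and \ref{U3} holds since $A\subset s(A,B)$. For
$A<A'$, the interval $[A,A']$ is the face lattice of a convex polytope of
dimension $\dim A'-\dim A-1$. Hence $|(A,A')|$ is homeomorphic to the boundary
of this polytope, which gives \ref{U2}. For $q=(A,B)$ and $p=s(q)$, the poset
$R_q\cap Q_p$ is that of the faces $A'>A$ contained in $p$. These index the
cells of a regular cell decomposition of the unit sphere of
$p/\operatorname{span}(A)$, which has dimension $\dim p-\dim A-1$. This gives
\ref{U4}.
\end{proof}

\end{document}
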